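# Sharp Last-Iterate Rates for Regularized Gradient Descent Ascent in Two-Player Zero-Sum Markov Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how fast alternating gradient descent ascent (GDA) with a vanishing regularizer approaches a Nash equilibrium of a discounted two-player zero-sum Markov game. For softmax policies and entropy regularization, Zeng, Doan and Romberg proved a last-iterate rate of $O(k^{-1/3})$, assuming that the regularized equilibria are uniformly completely mixed. We show that the same algorithm attains $O(1/k)$ under a much weaker condition, which holds for almost every reward function, and that this rate is optimal for bounded step sizes. With no condition on the game, it attains $O(k^{-1/4})$. The constants in these bounds depend on the game, and necessarily so: no fixed schedule has a polynomial rate uniformly over $2\times2$ games. We then remove this obstruction by changing the parameterization and the regularizer. The resulting GDA has duality gap at most $C/k$ at every iteration of every game, where $C$ is polynomial in the size of the game and the effective horizon.

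## 1 Introduction

In a two-player zero-sum Markov game, two agents with opposite objectives jointly control a Markov chain. The simplest way to train them is GDA, in which the agents take turns making one policy gradient step. The objective is neither concave for the maximizer nor convex for the minimizer, and the iterates can cycle even when there is only one state.

Zeng, Doan and Romberg (2022), henceforth ZDR, stabilize GDA with an entropy regularizer whose weight tends to zero. Their main result (Theorem 2) is an $O(k^{-1/3})$ bound on the last iterate. It uses two time scales, and it assumes that every action has probability at least $c>0$ in every regularized equilibrium. This excludes any game with a strictly dominated action, and ZDR ask whether it can be removed. Rates near $1/k$ have since been obtained by algorithms that add optimism and a critic. It is natural to ask whether these additions are needed.

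In this paper we show that they are not. Our analysis follows the norm of the gradient rather than the suboptimality of each player. Alternation cancels the coupling between the players in the evolution of this norm, so both can use the same step size. Moreover, an action with negative advantage contributes curvature of the favorable sign however small its probability is. This replaces the lower bound on the probabilities.

**Main Contributions**

- We prove that the algorithm of ZDR has duality gap $O(1/k)$ in every *nondegenerate* game. This class contains all games covered by ZDR and all games with a unique equilibrium, hence almost all games. In every game, the same algorithm achieves $O(k^{-1/4})$ (Theorem 2).
- We prove that $1/k$ is optimal for this algorithm, even under the assumption of ZDR. We also prove that no schedule gives it a polynomial rate uniformly over games of a fixed size (Theorem 3).
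- We show that GDA with a quadratic parameterization and a Tsallis-type regularizer has duality gap $O(1/k)$ uniformly over all games, with polynomial constants and no logarithmic factor (Theorem 4).

### 1.1 Related Work

Daskalakis et al. (2020) proved an averaged guarantee for two-time-scale GDA. Kalogiannis et al. (2025) obtained polynomial complexity for projected, regularized GDA in the larger class of convex Markov games. Among optimistic methods, Cen et al. (2023) improved on Wei et al. (2021) and found an $\epsilon$-equilibrium in $\widetilde O(|\mathcal S|(1-\gamma)^{-5}\epsilon^{-1})$ iterations, using a critic and a regularization weight tuned to $\epsilon$. To our knowledge, Theorem 4 is the first last-iterate bound for a single-loop gradient method that has polynomial constants and removes these logarithmic factors. Its polynomial is much larger than theirs.

Linear convergence is known for other schemes: see Song et al. (2023), whose constants depend on the game, and Y. Li (2026). Theorem 3 shows that softmax GDA with bounded steps cannot converge linearly in general.

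Our energy function is a damped version of the quantity that alternating GDA conserves in bilinear games (Bailey et al., 2020). For the benefits of alternation, see also Zhang et al. (2022) and Lee et al. (2024). Nan et al. (2026) prove an $O(1/k)$ rate for the averaged iterates of alternating GDA in matrix games, and show that its last iterate need not converge. A weight of order $1/k$ is familiar from anchoring in convex-concave problems (Ryu et al., 2019; Surina et al., 2026).

Theorem 3(a) adapts the lower bound of Mei et al. (2020a). Theorem 3(c) uses the slow recovery of suppressed actions, as do G. Li et al. (2021) for MDPs and Cai et al. (2024) for optimistic multiplicative weights in $2\times2$ games. Our quadratic parameterization is a centered form of the escort map of Mei et al. (2020b). O-minimality was applied to stochastic games by Bolte et al. (2015).

## 2 Preliminaries

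A game is a tuple $(\mathcal S,\mathcal A,\mathcal B,\mathcal P,\gamma,r)$ with finite state and action sets, transition kernel $\mathcal P$, discount $\gamma\in(0,1)$ and rewards in $[0,1]$. Put $n=\max\{|\mathcal A|,|\mathcal B|\}$ and $\ell=1+\log n$. For stationary policies $\pi$ of the maximizer and $\phi$ of the minimizer, $V^{\pi,\phi}(s)$ is the expected discounted reward from $s$. As in ZDR, we fix an initial distribution $\rho$ with smallest entry $\rho_{\min}>0$ and set $J=\sum_s\rho(s)V^{\pi,\phi}(s)$.

Let $V^\star$ be the value of the game and $Q^\star=r+\gamma\mathcal PV^\star$. A stationary pair is a Nash equilibrium exactly when it is a saddle point of the matrix $Q^\star_s$ in each state (Shapley, 1953). We measure the error by
$$\mathrm{Gap}(\pi,\phi)=\max_s\Big\{\max_{\pi'}V^{\pi',\phi}(s)-\min_{\phi'}V^{\pi,\phi'}(s)\Big\},$$
which dominates both error measures of ZDR.

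A positive constant is *structural* if it depends only on $|\mathcal S|,n,(1-\gamma)^{-1},\rho_{\min}^{-1}$, and both it and its reciprocal are polynomially bounded in these quantities. Norms without a subscript are Euclidean or operator norms.

### 2.1 Regularized Two-Player Zero-Sum Markov Games

The policies in state $s$ are parameterized by vectors $\theta_s$ and $\psi_s$, and we write $z=(\theta,\psi)$. Given a regularizer $H$, define
$$\mathcal H(z)=\mathbb E_{s_0\sim\rho}\sum_{t\ge0}\gamma^t\big(H(\theta_{s_t})-H(\psi_{s_t})\big),\qquad J_\tau=J+\tau\mathcal H .$$
It is convenient to put $\lambda=\tau/(1+\tau)$ and work with $G_\lambda=J_\tau/(1+\tau)=(1-\lambda)J+\lambda\mathcal H$. Then $G_\lambda=\rho^\top V$, where
$$V(s)=\pi_s^\top Q_s\phi_s+\lambda H(\theta_s)-\lambda H(\psi_s),\qquad Q=(1-\lambda)r+\gamma\mathcal PV. \tag{1}$$

A *block* $j$ consists of a state and a player. The index $i$ runs over the actions of all blocks, and a subscript $[j]$ restricts a vector to block $j$. Each block has:

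- a policy $p_{[j]}$, equal to $\pi_s$ or $\phi_s$;
- a payoff vector $g_{[j]}$, equal to $Q_s\phi_s$ or $-Q_s^\top\pi_s$, respectively;
- a stage objective $f_j=\langle p_{[j]},g_{[j]}\rangle+\lambda H$, always differentiated with $g$ frozen;
- a weight $D_j=\sum_t\gamma^t\Pr(s_t=s)$, also written $D_i$ for its actions.

Note that $\rho_{\min}\le D_j\le(1-\gamma)^{-1}$ and $\sum_jD_j=2/(1-\gamma)$.

**Lemma 1.** *Let $0<\lambda<1$, $0\le H\le H_{\max}$ and $b\ge0$. If $g_i\le f_j+\lambda b$ for every block $j$ and each of its actions $i$, then $\mathrm{Gap}\le2\tau(H_{\max}+b)/(1-\gamma)$.*

### 2.2 Policy Parameterizations

We consider two choices. In both, $z=0$ gives the uniform policies.

**(S) Softmax.** Here $p_i\propto\exp(\theta_{s,i})$ and $H$ is the Shannon entropy. This is the setting of ZDR.

**(Q) Quadratic.** Let $\mathbf e$ be the unit vector along $(1,\dots,1)$, and let $\theta_s$ range over $\mathbf e^\perp$. Put
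$$\omega=\frac{\mathbf e+\theta_s}{\|\mathbf e+\theta_s\|},\qquad p_i=\omega_i^2,\qquad H=\langle\mathbf e,\omega\rangle=(1+\|\theta_s\|^2)^{-1/2}.$$
Gradients are taken within $\mathbf e^\perp$, which amounts to subtracting their mean. When $\omega\ge0$, $H$ is proportional to $\sum_i\sqrt{p_i}$.

Define $F(z,\lambda)=(\nabla_\theta G_\lambda,-\nabla_\psi G_\lambda)$ and $N(z)=\partial_\lambda F=F(z,1)-F(z,0)$. The *curvature* in a direction $w=(u,v)$ is
$$\mathcal C(w)=-u^\top(\nabla^2_{\theta\theta}G_\lambda)u+v^\top(\nabla^2_{\psi\psi}G_\lambda)v .$$

**Lemma 2.** *Under (S) or (Q), the derivatives of $J$ and $\mathcal H$ of orders one to three are bounded everywhere by a structural constant $L\ge1$, with $L=O(\ell(1-\gamma)^{-4})$. Moreover $F(0,1)=0$, $F_{[j]}=D_j\nabla f_j$, and*
$$\mathcal C(w)\ge\sum_jD_j\Big(-f_j''-C_0\|p'_{[j]}\|_1\|w\|\|F\|\Big),\qquad C_0=\frac{2}{(1-\gamma)\rho_{\min}}, \tag{2}$$
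*where primes denote derivatives along $w_{[j]}$.*

### 2.3 Equilibria of the Entropy-Regularized Game

Consider (S) and $\lambda\in(0,1]$. Taking the max-min over $(\pi_s,\phi_s)$ on the right side of (1) defines a $\gamma$-contraction $T_\lambda$. Its fixed point $V^\lambda$ and the unique saddle points $p^\lambda$ of the corresponding stage games form the regularized equilibrium (McKelvey and Palfrey, 1995; ZDR).

In each block $p_i^\lambda\propto\exp(g_i^\lambda/\lambda)$. Also $\|Q\|_\infty\le\ell/(1-\gamma)$ for all policies. Hence $p_i^\lambda$ is bounded away from zero on every interval $[\lambda_1,1]$. Assumption 2 of ZDR reads
$$p_i^\lambda\ge c\quad\text{for all } i \text{ and all }\lambda\in(0,1]. \tag{M}$$
We call a game *nondegenerate* if each action $i$ satisfies
$$\liminf_{\lambda\to0}p_i^\lambda>0\qquad\text{or}\qquad\limsup_{\lambda\to0}\lambda\log p_i^\lambda<0 .$$
Condition (M) forces the first alternative for every action. The next lemma shows how much larger the new class is. Part (a) also confirms the link with completely mixed games suggested in Remark 1 of ZDR.

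**Lemma 3.** *(a) Condition (M) holds for some $c>0$ if and only if the game has a completely mixed Nash equilibrium.*

*(b) A game with a unique stationary Nash equilibrium is nondegenerate.*

*(c) For every $\mathcal P$ and $\gamma$, the stationary Nash equilibrium is unique for Lebesgue-almost every $r$.*

## 3 Tracking Regularized Markov Games

We analyze Algorithm 2 of ZDR, indexed from $k=1$.

> **Algorithm 1 (GDA with diminishing regularization).** Set $\theta_1=0$ and $\psi_1=0$. For $k=1,2,\dots$, update
> $$\theta_{k+1}=\theta_k+\alpha_k\nabla_\theta J_{\tau_k}(\theta_k,\psi_k),\qquad\psi_{k+1}=\psi_k-\beta_k\nabla_\psi J_{\tau_k}(\theta_{k+1},\psi_k).$$

Write $\mathrm{Gap}_k$ for the gap at $z_k$. All our upper bounds use
$$\alpha_k=\beta_k=\eta/(1+\tau_k). \tag{3}$$
Algorithm 1 is then GDA on $G_{\lambda_k}$ with constant step size $\eta$. We add a formal step with $\tau_0=\infty$, $\lambda_0=1$ and $z_0=0$. Since $F(0,1)=0$, this step leaves the iterate in place.

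Fix a radius $R(\lambda)\in(0,\lambda]$ such that $R(\lambda)/\lambda^3$ is nonincreasing in $\lambda$. The *tube* $\mathcal T$ is the set of points $(z,\lambda)$ that can be reached from $(0,1)$ by a continuous path along which $\lambda$ is positive and nonincreasing and $\|F\|\le R(\lambda)$. The following theorem says that curvature inside the tube keeps the iterates there.

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. Let $0<\mu\le1/8$, and suppose that*
$$\mathcal C(w)\ge\mu\big(R^3+\lambda\langle w,N\rangle^2\big) \tag{4}$$
*whenever $(z,\lambda)\in\mathcal T$, $\|F\|\ge R/4$ and $\|w-F\|\le\mu R$, where $R=R(\lambda)$. Use (3) with $0<\eta\le c_0\mu/L$, and suppose that for all $k\ge0$*
$$0\le\frac1{\tau_{k+1}}-\frac1{\tau_k}\le c_0\eta\mu\Big(\frac{R(\lambda_k)}{\lambda_k}\Big)^{3/2}. \tag{5}$$
*Then $(z_k,\lambda_k)\in\mathcal T$ for every $k$.*

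In particular, a radius proportional to $\lambda$ allows $\tau_k$ to decay like $1/k$. All proofs are in the appendix.

## 4 Main Results - Solving the Original Markov Game

Our first result concerns the algorithm of ZDR. Only the schedule differs from theirs.

**Theorem 2.** *Consider (S). There are structural constants $\eta_0$ and $C$ such that the following holds under (3) with $0<\eta\le\eta_0$.*

*(a) For every nondegenerate game there is $h_0$ such that, for all $h\ge h_0$, the choice $\tau_k=h/k$ gives*
$$\mathrm{Gap}_k\le\frac{2(1+\log n)}{1-\gamma}\cdot\frac hk\qquad\text{for all }k\ge1 .$$
*Under (M), one can take $h_0=C/(\eta c^{3/2})$.*

*(b) For every game there is $h_0$ such that, for all $h\ge h_0$, the choice $\tau_k=(h/k)^{1/4}$ gives*
$$\mathrm{Gap}_k\le\frac{2(1+\log n)}{1-\gamma}\Big(\frac hk\Big)^{1/4}\qquad\text{for all }k\ge1 .$$

Part (a) lowers the iteration complexity from $O(\epsilon^{-3})$ to $O(\epsilon^{-1})$ under a weaker hypothesis. Part (b) removes the hypothesis. In general $h_0$ depends on the game and on $\eta$, and we give no explicit bound for it.

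One would like a bound of order $1/k$ for all games, with structural constants. The next theorem shows that the exponent cannot be improved, and that such a uniform bound is false under (S).

Call a schedule *admissible* if $\tau_k\ge0$ is nonincreasing and $0\le\alpha_k,\beta_k\le(1-\gamma)/(2+2\tau_k)$. This includes the schedule in Theorem 2 of ZDR, and ours for $\eta\le(1-\gamma)/2$. A *$2\times2$ game* has one state and two actions per player.

**Theorem 3.** *Consider (S), and fix $\gamma$ and any admissible schedule.*

*(a) There is a $2\times2$ game with a unique equilibrium in which $\mathrm{Gap}_k\ge1/(4k)$ for all $k$.*

*(b) There is $c>0$ such that, for each $k$, some $2\times2$ game satisfying (M) with this $c$ has $\mathrm{Gap}_k\ge1/(25k)$.*

*(c) For every $\nu>0$, the supremum of $k^\nu\,\mathrm{Gap}_k$ over all $k$ and all $2\times2$ games is infinite.*

The obstruction in (c) is that an action suppressed for a long time is slow to return once it becomes useful. Under (Q) this obstruction disappears, and the uniform bound holds.

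**Theorem 4.** *Consider (Q). There are structural constants $\eta$ and $h$ such that, with $\tau_k=h/k$ and (3), every game satisfies*
$$\mathrm{Gap}_k\le\frac{2h}{(1-\gamma)k}\qquad\text{for all }k\ge1 .$$
*Conversely, for every admissible schedule and every $k$, some $2\times2$ game has $\mathrm{Gap}_k\ge1/(10k)$.*

## 5 Conclusion & Future Work

Alternating policy gradient steps with a vanishing regularizer suffice for an $O(1/k)$ last-iterate rate. With softmax policies and entropy this holds in almost every game, but not uniformly. With the quadratic parameterization it holds uniformly in all games.

One case is left open. For degenerate games under (S), we prove only $O(k^{-1/4})$, and we do not know whether $O(1/k)$ is attainable. We have also assumed exact gradients and have not optimized the structural constants.

# Appendix

Throughout the appendix, $O(\cdot)$ hides only absolute constants.

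## A Proof of Theorems

### A.1 Proof of Theorem 1

Write $z_{k+1}=z_k+\eta w_k$ with $w_k=(u_k,v_k)$, so that
$$u_k=F_\theta(\theta_k,\psi_k,\lambda_k),\qquad v_k=F_\psi(\theta_{k+1},\psi_k,\lambda_k).$$
Let $M_1=-\nabla^2_{\theta\theta}G$, $M_2=\nabla^2_{\psi\psi}G$ and $B=\nabla^2_{\theta\psi}G$, evaluated at $(z_k,\lambda_k)$. Define
$$\mathcal E_k(u,v)=u^\top\big(I-\tfrac\eta2M_1\big)u+v^\top\big(I-\tfrac\eta2M_2\big)v+\eta\,u^\top Bv .$$
Then $|\mathcal E_k(w)-\|w\|^2|\le\eta L\|w\|^2$. We prove by induction that
$$(z_k,\lambda_k)\in\mathcal T\qquad\text{and}\qquad\mathcal E_k(w_k)\le R(\lambda_k)^2/4 .$$
This holds for $k=0$ because $w_0=0$. Assume it for $k$, and write $\lambda=\lambda_k$, $R=R(\lambda)$, $F_k=F(z_k,\lambda)$ and $\Delta=\lambda_k-\lambda_{k+1}$.

**Basic estimates.** Since $1/\lambda=1+1/\tau$ and $R\le\lambda$, condition (5) gives
$$\Delta\le c_0\eta\mu\sqrt{\lambda R^3}\le c_0\eta\mu\lambda R .$$
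By the monotonicity of $R(\cdot)/(\cdot)^3$, every $\lambda'\in[\lambda_{k+1},\lambda_k]$ satisfies
$$R(\lambda')^2\ge R^2(1-\Delta/\lambda)^6\ge R^2-6c_0\eta\mu R^3. \tag{6}$$
The induction hypothesis gives $\|w_k\|\le(\frac12+O(c_0))R$. By Lemma 2, both $\|w_k-F_k\|$ and $\|w_{k+1}-w_k\|$ are $O(L\eta R)=O(c_0\mu R)$. The same bound holds for the variation of $F$ along the segment from $(z_k,\lambda_k)$ to $(z_{k+1},\lambda_{k+1})$. By (6), this segment stays in $\mathcal T$.

If $\|F_k\|<R/4$, then $\mathcal E_{k+1}(w_{k+1})\le(\frac1{16}+O(c_0))R^2$, and (6) completes the step. We may therefore assume $\|F_k\|\ge R/4$.

**Energy identity.** Taylor expansion at $(z_k,\lambda_k)$ gives
$$u_{k+1}-u_k=-\eta M_1u_k+\eta Bv_k+\xi_\theta,\qquad v_{k+1}-v_k=-\eta B^\top u_{k+1}-\eta M_2v_k+\xi_\psi,$$
where $\|\xi+\Delta N(z_k)\|=O(L\eta^2R^2+L\eta\Delta R)=O(L\eta^2R^2)$. With $\bar w=(\bar u,\bar v)=(w_k+w_{k+1})/2$, these equations become
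$$\begin{aligned}\big(I-\tfrac\eta2M_1\big)(u_{k+1}-u_k)&=-\eta M_1\bar u+\eta Bv_k+\xi_\theta,\\ \big(I-\tfrac\eta2M_2\big)(v_{k+1}-v_k)&=-\eta M_2\bar v-\eta B^\top u_{k+1}+\xi_\psi.\end{aligned}$$
Pair them with $2\bar u$ and $2\bar v$, respectively, and add. The terms involving $B$ sum to $\eta u_k^\top Bv_k-\eta u_{k+1}^\top Bv_{k+1}$. Hence
$$\mathcal E_k(w_{k+1})-\mathcal E_k(w_k)=-2\eta\,\mathcal C(\bar w)+2\langle\bar w,\xi\rangle .$$

**Decrease of the energy.** The Hessian changes by $O(L\eta R)$ in one step, so replacing $\mathcal E_k(w_{k+1})$ by $\mathcal E_{k+1}(w_{k+1})$ costs $O(L\eta^2R^3)$. For small $c_0$ we have $\|\bar w-F_k\|\le\mu R$, so (4) applies. With $X=|\langle\bar w,N(z_k)\rangle|$,
$$\begin{aligned}\mathcal E_{k+1}(w_{k+1})-\mathcal E_k(w_k)&\le-2\eta\mu R^3-2\eta\mu\lambda X^2+2\Delta X+O(L\eta^2R^3)\\&\le-2\eta\mu R^3+\frac{\Delta^2}{2\eta\mu\lambda}+O(c_0\eta\mu R^3)\le-\eta\mu R^3 .\end{aligned}$$
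Together with (6), this completes the induction. ∎

### A.2 Proof of Theorem 2

For an action $i$ in block $j$, define the advantage $A_i=g_i-\lambda\log p_i-f_j$. Lemma 2 gives $F_i=D_ip_iA_i$. Let $q_i\propto\exp(g_i/\lambda)$ be the maximizer of $f_j$, and let $Z_j=\sum_{i\in j}p_ie^{A_i/\lambda}$. Direct substitution gives
$$p_ie^{A_i/\lambda}=Z_jq_i,\qquad\lambda\log Z_j=\max f_j-f_j=\lambda\,\mathrm{KL}(p_{[j]}\|q_{[j]}). \tag{7}$$
Put $\mathcal K=\max_j\log Z_j$. We need two technical lemmas.

**Lemma 4.** *Let $C_1=6\ell(1-\gamma)^{-3/2}$. If $\mathcal K\le1$, then for all $j$ and $i$,*
$$\mathrm{KL}(p_{[j]}\|p^\lambda_{[j]})\le\frac{2\mathcal K}{1-\gamma},\qquad q_i\le p_i^\lambda\exp\big(C_1\sqrt{\mathcal K}/\lambda\big).$$

**Lemma 5.** *There are structural constants $\mu\le1/8$, $\kappa$ and $\epsilon_0$ with the following property. Suppose that $0<R\le\epsilon_0\lambda$, that $R/4\le\|F\|\le R$, and that each action satisfies $A_i\le\lambda/4$ or $F_i\le\kappa R$. Then (4) holds whenever $\|w-F\|\le\mu R$.*

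Choose a structural $\sigma\in(0,1)$ so small that
$$\sigma<\frac{1-\gamma}{14},\quad\sigma^2\le\min\Big\{\epsilon_0,\frac{\rho_{\min}}8\Big\},\quad\frac{e\sigma}{1-\gamma}\le\kappa,\quad n\Big(\frac{2\sigma}{\rho_{\min}}+e\sigma^2\Big)\le\frac12 .$$
Call $m:(0,1]\to(0,1]$ a *separating scale* if $m(\lambda)/\lambda^2$ is nonincreasing and, at each $\lambda$, every action is of one of two kinds:
$$\text{large: } p_i^\lambda\ge m(\lambda),\qquad\text{or small: } p_i^\lambda\le\sigma^3m(\lambda)\exp\big(-C_1\sqrt{m(\lambda)}/\lambda\big).$$
Given such a scale, set $R(\lambda)=\sigma^2\lambda m(\lambda)$. This is a valid radius for Theorem 1.

**Step 1: a self-improving bound.** Suppose that $\|F\|\le R$ and $\mathcal K\le\sigma m$ at a point $(z,\lambda)$.

Let $i$ be large. If $p_i<p_i^\lambda/2$, then the relative entropy of its block from $p^\lambda$ is at least $p_i\log(p_i/p_i^\lambda)-p_i+p_i^\lambda\ge m/7$. This contradicts Lemma 4. Hence $p_i\ge m/2$, and
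$$|A_i|\le\frac{2R}{\rho_{\min}m}\le\frac\lambda4 .$$

Let $i$ be small. Lemma 4 gives $q_i\le\sigma^3m$. By (7) and $Z_j\le e$,
$$F_i\le D_i\lambda p_ie^{A_i/\lambda}\le\frac{e\lambda\sigma^3m}{1-\gamma}\le\kappa R .$$
Thus every action meets the condition of Lemma 5.

Next, $\log Z_j\le Z_j-1=\sum_{i\in j}p_i(e^{A_i/\lambda}-1)$. A large action contributes at most $2p_i|A_i|/\lambda\le2\sigma^2m/\rho_{\min}$ to this sum. A small action contributes at most $Z_jq_i\le e\sigma^3m$. Therefore $\mathcal K\le\sigma m/2$.

**Step 2: the bound holds on the whole tube.** Take a path as in the definition of $\mathcal T$. It starts with $\mathcal K=0$. Along it, $\mathcal K/\lambda^2$ is uniformly continuous, while $m/\lambda^2$ is nondecreasing and at least $m(1)>0$. So on all sufficiently short time intervals, $\mathcal K/m$ increases by at most $\sigma/2$. By Step 1 it never lies in $(\sigma/2,\sigma]$. Hence $\mathcal K\le\sigma m/2$ on all of $\mathcal T$.

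Step 1 and Lemma 5 now verify (4). Put $\eta_0=c_0\mu/L$. Theorem 1 keeps the iterates in $\mathcal T$ provided that
$$0\le\frac1{\tau_{k+1}}-\frac1{\tau_k}\le c_0\mu\sigma^3\eta\,m(\lambda_k)^{3/2}\qquad(k\ge0). \tag{8}$$
On $\mathcal T$, (7) gives $g_i\le\max f_j\le f_j+\lambda$. Lemma 1 then yields $\mathrm{Gap}_k\le2\ell\tau_k/(1-\gamma)$. It remains to find scales that satisfy (8).

**Step 3: part (a).** Under (M), take $m\equiv c$. Then (8) holds for $\tau_k=h/k$ once $h\ge1/(c_0\mu\sigma^3\eta c^{3/2})$.

In a general nondegenerate game there are $c,\delta,\lambda_1\in(0,1)$ such that, for $\lambda\le\lambda_1$, each action has $p_i^\lambda\ge c$ or $p_i^\lambda\le e^{-\delta/\lambda}$. Decrease $c$ until $C_1\sqrt c\le\delta/2$. Then decrease $\lambda_1$ until $e^{-\delta/(2\lambda_1)}\le\sigma^3c$. Let $c'\in(0,c]$ be a lower bound for all $p_i^\lambda$ on $[\lambda_1,1]$. The function equal to $c$ on $(0,\lambda_1]$ and to $c'$ on $(\lambda_1,1]$ is a separating scale. It is bounded below, so (8) holds for all large $h$.

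**Step 4: part (b).** The pair $(V^\lambda,p^\lambda)$ is the unique solution of (1) and $p=q$. It is therefore definable, as a function of $\lambda$, in the structure $(\mathbb R,+,\cdot,\exp)$. This structure is o-minimal (Wilkie, 1996). In an o-minimal structure, every definable function of one variable has one-sided limits in $[-\infty,\infty]$ (van den Dries, 1998, Chapter 3). So $p_i^\lambda/\lambda^2$ has a limit in $[0,\infty]$ as $\lambda\to0$.

Choose $c\in(0,1)$ below all the nonzero limits. For sufficiently small $\lambda_1$ and all $\lambda\le\lambda_1$, each action has
$$p_i^\lambda\ge c\lambda^2\qquad\text{or}\qquad p_i^\lambda\le\sigma^3c\lambda^2e^{-C_1\sqrt c}.$$
With $c'$ chosen as in Step 3, the function equal to $c\lambda^2$ on $(0,\lambda_1]$ and to $c'\lambda^2$ on $(\lambda_1,1]$ is a separating scale.

For $\tau_k=(h/k)^{1/4}$ with $h\ge1$, we have $1/\lambda_k\le2(k+1)^{1/4}$. Therefore
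$$\frac1{\tau_{k+1}}-\frac1{\tau_k}\le h^{-1/4}(k+1)^{-3/4}\le8h^{-1/4}\lambda_k^3 .$$
Thus (8) holds for all large $h$. ∎

### A.3 Proof of Theorem 3

Call the players X and Y; either may be the maximizer. Let $\operatorname{sig}(t)=1/(1+e^{-t})$, and let $x_k=\operatorname{sig}(u_k)$ and $y_k=\operatorname{sig}(v_k)$ be the probabilities of their first actions. Algorithm 1 reads
$$\begin{aligned}u_{k+1}&=u_k+a_kx_k(1-x_k)(d^X_k-\tau_ku_k),\\ v_{k+1}&=v_k+b_ky_k(1-y_k)(d^Y_k-\tau_kv_k),\end{aligned}\tag{9}$$
with $u_1=v_1=0$. Here $a_k,b_k$ are the step sizes multiplied by $2/(1-\gamma)$, so they are at most $1/(1+\tau_k)$.

The numbers $d_k^X,d_k^Y\in[-1,1]$ are the payoff differences between the two actions against the opponent's policy, denoted $\hat y_k$ or $\hat x_k$. A hat means iterate $k$ or $k+1$, according to the order of the updates. The quantity $\mathrm{Gap}_k$ is at least the duality gap of the one-shot game.

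By (9), $|u_{k+1}|\le|u_k|+e^{-|u_k|}$. Since $e^t\le1+2t$ on $[0,1]$, we get $e^{|u_{k+1}|}\le e^{|u_k|}+2$. Hence in every game
$$|u_k|\le\log(2k),\qquad\min\{x_k,1-x_k\}\ge\frac1{2k}. \tag{10}$$

**Part (a).** Let X maximize the expected reward $(1+x-y)/2$. Then $\mathrm{Gap}_k\ge(1-x_k)/2\ge1/(4k)$.

**Part (b).** Let X maximize $\frac1k[(x-\frac34)(y-\frac34)+\frac14]$. By Lemma 3(a), this game satisfies (M). The constant $c$ does not depend on $k$, because scaling the rewards only rescales $\tau$. Each step increases $|u|$ by at most $1/(4k)$, so $x_k\le\operatorname{sig}(1/4)<0.57$. Thus $\mathrm{Gap}_k\ge(\frac34-x_k)/(4k)\ge1/(25k)$.

**Part (c).** Suppose to the contrary that $\mathrm{Gap}_k\le\epsilon_k:=C'k^{-\nu}$ for all $k$ and all $2\times2$ games. Define
$$T_k=\sum_{t<k}a_t,\qquad\Gamma_1=0,\qquad\Gamma_{k+1}=\Gamma_k+b_k(1-\tau_k\Gamma_k).$$
The number $\Gamma_k$ measures how strongly Y has been able to respond to a payoff difference. Induction gives $\tau_k\Gamma_k\le1$. Hence $\Gamma_k$ is nondecreasing and at most $\sum_{t<k}b_t$. A second induction using (9) shows that, for $d\ge0$,
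$$d_t^Y\le d\ \text{ for all }t<k\quad\Longrightarrow\quad v_k\le d\,\Gamma_k. \tag{11}$$

Apply this to the game in which Y receives $dy$, with $d=\min\{1,1/\Gamma_k\}$. Then $v_k\le1$, so $\epsilon_k\ge d/4$. For large $k$ it follows that
$$\Gamma_k\ge\frac1{4\epsilon_k},\qquad\tau_k\le4\epsilon_k. \tag{12}$$
The same argument for X gives $T_k\to\infty$.

*Claim. Fix $W\ge1$. For all sufficiently large $K$, if $\Gamma_K\le T_K$, $K'\ge K$ and $T_{K'}\le WT_K$, then $\Gamma_{K'}\le151\,\Gamma_K$.*

To prove the claim, put $y^*=\operatorname{sig}(2)$ and $\chi=y^*-\operatorname{sig}(1)>0$. For $\delta\in[0,\frac12]$, consider the game in which X receives $(x-\delta)(y-y^*)$ and Y receives its negative. After adding a constant, the maximizer's rewards lie in $[0,1]$. In this game $d_t^X=\hat y_t-y^*$ and $d_t^Y=\delta-\hat x_t$, and
$$\max\big\{\tfrac12(y_t-y^*),\ \delta(y^*-y_t)\big\}\le\epsilon_t. \tag{13}$$
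By (10) and (12), there is $k_0$, independent of $\delta$, such that $\tau_t|u_t|\le\chi/2$ for $t\ge k_0$.

*Choice of $\delta$.* For $\delta=0$, every $v_t$ is nonpositive. For $\delta=\frac12$ and large $K$, (13) gives $v_K>1$. By continuity we can fix $\delta$ with $\max_{t\le K}v_t=1$. Then (13) gives $\delta\le\epsilon_K/\chi$.

*Up to time $K$, the first action of X is suppressed.* For $t<K$ we have $d_t^X\le-\chi$, so $u_t\le0$ up to time $K$. For $k_0\le t<K$, (9) gives $u_{t+1}\le u_t-a_tx_t(1-x_t)\chi/2$. Since $1/x_t=1+e^{-u_t}$, this implies
$$\frac1{x_{t+1}}\ge\frac1{x_t}+\frac{a_t\chi}2(1-x_t)^2\ge\frac1{x_t}+\frac{a_t\chi}8 .$$
So $x_t$ is nonincreasing on $[k_0,K]$, and for large $K$,
$$1/x_K\ge\chi T_K/16. \tag{14}$$
By (10), for large $K$ both $x_K$ and $\delta$ are smaller than every $x_t$ with $t\le k_0$. In particular $x_K=\min_{t\le K}x_t$. Applying (11) at a time when $v=1$ gives
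$$\delta-x_K\ge1/\Gamma_K. \tag{15}$$

Let $t_*$ be the first time at which $v=1$. By (9), $d^Y_{t_*-1}>0$, so $\hat x_{t_*-1}<\delta$ and hence $t_*>k_0$. The monotonicity of $x_t$ now gives $d_t^Y>0$ for $t_*\le t<K$. Therefore $v_K\ge0$.

*Between $K$ and $K'$, that action cannot recover.* By (10), (12) and (13), we have $d_t^X-\tau_tu_t\le\zeta_K$ for all $t\ge K$, where $\zeta_K>0$ is independent of $\delta$ and tends to zero. Then (9) gives $1/x_{t+1}\ge1/x_t-a_t\zeta_K$. Hence $1/x_t\ge1/x_K-W\zeta_KT_K$ on $[K,K']$. By (14), for large $K$,
$$x_t-x_K\le\frac{512\,W\zeta_K}{\chi^2T_K}\le\frac1{2T_K}\le\frac1{2\Gamma_K}.$$
With (15), this shows that $d_t^Y\ge1/(2\Gamma_K)$ for $K\le t<K'$.

*Meanwhile Y keeps moving.* On $[K,K']$ we have $v_t\ge0$ by the previous bound, and $v_t\le3$ by (13). Thus $y_t(1-y_t)\ge1/25$, and
$$v_{t+1}\ge(1-b_t\tau_t)v_t+\frac{b_t}{50\,\Gamma_K}.$$
On the other hand, $\Gamma_{t+1}-\Gamma_K\le(1-b_t\tau_t)(\Gamma_t-\Gamma_K)+b_t$. Induction gives $v_t\ge(\Gamma_t-\Gamma_K)/(50\,\Gamma_K)$. Since $v_{K'}\le3$, the claim follows.

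To finish, choose $W$ with $W/2\ge151$ and $(W/2)^\nu>151$. Take $K_0$ large enough for the claim under both assignments of the names X and Y. Assign the names so that $\sum_{t<K_0}b_t\le T_{K_0}$, which gives $\Gamma_{K_0}\le T_{K_0}$.

Let $K_{l+1}$ be the largest index with $T_{K_{l+1}}\le WT_{K_l}$. As $a_t\le1$, we have $T_{K_{l+1}}\ge(W/2)T_{K_l}$. By the claim and induction,
$$\Gamma_{K_l}\le151^l\,\Gamma_{K_0}\le T_{K_l},\qquad K_l\ge T_{K_l}\ge(W/2)^lT_{K_0}.$$
For large $l$, this contradicts the bound $\Gamma_k\ge k^\nu/(4C')$ in (12). ∎

### A.4 Proof of Theorem 4

Take $R(\lambda)=\epsilon\lambda$, where $\epsilon=c_1(1-\gamma)^2\rho_{\min}^2n^{-7/2}$ and $c_1$ is a small absolute constant.

In one block, the stage objective is $f=\sum_ig_i\omega_i^2+\lambda\langle\mathbf e,\omega\rangle$. Put
$$\Lambda=2\langle p,g\rangle+\lambda H,\qquad\zeta_i=\lambda\mathbf e_i-(\Lambda-2g_i)\omega_i .$$
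The vector $\zeta\in\omega^\perp$ is the gradient of $f$ on the unit sphere. Along a direction $w\in\mathbf e^\perp$ we have $\langle\omega,\omega'\rangle=0$ and $\langle\omega,\omega''\rangle=-\|\omega'\|^2$. Hence
$$f'=\langle\zeta,\omega'\rangle,\qquad f''=-\sum_i(\Lambda-2g_i)(\omega_i')^2+\langle\zeta,\omega''\rangle. \tag{16}$$
Also $\omega'=H(w-\langle\omega,w\rangle\omega)$, and $\langle\omega,w\rangle^2\le(1-H^2)\|w\|^2$. Therefore $H^2\|w\|\le\|\omega'\|\le\|w\|$. Moreover $\|\omega''\|=O(\|w\|^2)$ and $\|p'\|_1\le2\|w\|$.

**Positivity on the tube.** Suppose that $\omega\ge0$ and $\|F\|\le R$. Then $H\ge n^{-1/2}$, so $w\mapsto\omega'$ is a bijection onto $\omega^\perp$ with smallest singular value at least $1/n$. Thus
$$\|\zeta\|\le\frac{nR}{\rho_{\min}}\le\frac\lambda{2\sqrt n},\qquad\text{and so}\qquad(\Lambda-2g_i)\,\omega_i\ge\frac\lambda{2\sqrt n}.$$
In particular $\omega>0$. Along any path defining $\mathcal T$, the condition $\omega\ge0$ is therefore both open and closed, and it holds initially. So throughout $\mathcal T$,
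$$\omega_i>0,\qquad\Lambda-2g_i\ge\frac\lambda{2\sqrt n}. \tag{17}$$

**Curvature.** Substituting (16) and (17) into (2), and now letting $w$ range over all blocks, gives
$$\mathcal C(w)\ge\Big(\frac{\rho_{\min}\lambda}{2n^{5/2}}-O\Big(\frac{nR}{(1-\gamma)^2\rho_{\min}}\Big)\Big)\|w\|^2\ge\frac{\rho_{\min}\lambda}{4n^{5/2}}\|w\|^2 .$$
The directions in (4) satisfy $\|w\|\ge R/8$, and $\|N\|\le2L$. Hence $R^3+\lambda\langle w,N\rangle^2\le(64+4L^2)\lambda\|w\|^2$. So (4) holds with
$$\mu=\frac{\rho_{\min}}{4n^{5/2}(64+4L^2)} .$$
Take $\eta=c_0\mu/L$ and $h=1/(c_0\eta\mu\epsilon^{3/2})$. Both are structural, and $\tau_k=h/k$ satisfies (5). By Theorem 1, the iterates stay in $\mathcal T$. There, (17) gives $g_i\le\Lambda/2\le f$. Lemma 1 with $H_{\max}=1$ and $b=0$ proves the upper bound.

**Lower bound.** Let the expected reward be $x/k$, where $x$ is the probability of the maximizer's first action. Write $\theta_s=(t,-t)/\sqrt2$. Then $x=\frac12+t/(1+t^2)$, $|dx/dt|\le1$ and $H=(1+t^2)^{-1/2}$. In an admissible step, the regularizer shrinks $|t|$ and the reward moves $t$ by at most $1/(2k)$. Hence $|t|\le\frac12$ at iteration $k$. So $x_k\le0.9$ and $\mathrm{Gap}_k\ge1/(10k)$. ∎

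## B Proof of Lemmas

### B.1 Proof of Lemma 1

Let $\varepsilon=\lambda(H_{\max}+b)$. By (1), $f_j=V(s)+\lambda H(\psi_s)$ for the maximizer and $f_j=-V(s)+\lambda H(\theta_s)$ for the minimizer. The hypothesis therefore gives, entrywise,
$$Q_s\phi_s\le V(s)+\varepsilon,\qquad Q_s^\top\pi_s\ge V(s)-\varepsilon .$$
Iterating these Bellman inequalities shows that, for all $\pi'$ and $\phi'$,
$$(1-\lambda)V^{\pi',\phi}\le V+\frac\varepsilon{1-\gamma},\qquad(1-\lambda)V^{\pi,\phi'}\ge V-\frac\varepsilon{1-\gamma}.$$
Subtract, and use $\lambda/(1-\lambda)=\tau$. ∎

### B.2 Proof of Lemma 2

Consider derivatives of order $1\le l\le3$ along a unit direction. Under (S), $(\log p_i)^{(l)}=O(1)$, so $p_i^{(l)}=O(p_i)$ and $H^{(l)}=O(\ell)$. Under (Q), $\|\omega^{(l)}\|=O(1)$ because $\|\mathbf e+\theta_s\|\ge1$, so $H^{(l)}=O(1)$. In both cases $\|p^{(l)}_{[j]}\|_1=O(1)$.

The value vector associated with $J$, $\mathcal H$ or $G_\lambda$ solves $V=\bar r+\gamma PV$. Here $P$ is the induced transition matrix and $\bar r$ is the expected stage reward. We have $\|P^{(l)}\|_{\infty\to\infty}=O(1)$, and $\bar r$ and its derivatives are $O(\ell)$ in the maximum norm. Differentiating,
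$$V^{(l)}=(I-\gamma P)^{-1}\Big(\bar r^{(l)}+\gamma\sum_{t=1}^l\binom ltP^{(t)}V^{(l-t)}\Big). \tag{18}$$
By induction, $\|V^{(l)}\|_\infty=O(\ell(1-\gamma)^{-l-1})$. Polarization gives the bound on the operator norms.

Now move only $\theta$, along the $\theta$-part of $w$. For $l=1,2$, the entry of $\bar r^{(l)}+\gamma P^{(l)}V$ at $s$ is $f_j^{(l)}$, where $j$ is the maximizer's block at $s$. Multiplying (18) by $\rho^\top$ gives
$$G_\lambda'=\sum_sD_jf_j',\qquad G_\lambda''=\sum_sD_j\big(f_j''+2\gamma(P'V')(s)\big).$$
The first identity is the gradient formula. It implies $|f_j'|\le\|w\|\|F\|/\rho_{\min}$, and so $\|V'\|_\infty\le\|w\|\|F\|/((1-\gamma)\rho_{\min})$. Also $|(P'V')(s)|\le\|p'_{[j]}\|_1\|V'\|_\infty$. The same calculation applies to $\psi$ and $-G_\lambda$. Adding the two gives (2).

Finally, at $z=0$ and $\lambda=1$, the vectors $V$ and $g_{[j]}$ are constant and $H$ is maximal. Hence $F(0,1)=0$. ∎

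### B.3 Proof of Lemma 3

The entropy terms change the value of a stage game by at most $\lambda\log n$. By contraction,
$$\|V^\lambda-(1-\lambda)V^\star\|_\infty\le\frac{\lambda\log n}{1-\gamma}. \tag{19}$$
Consequently, every limit point of $p^\lambda$ as $\lambda\to0$ is a saddle point of each $Q_s^\star$, and so is a Nash equilibrium.

(a) Under (M), any such limit point is completely mixed. Conversely, let $(\pi^\star,\phi^\star)$ be a completely mixed equilibrium. At the regularized equilibrium, $\lambda\log p_i^\lambda=g_i^\lambda-f_j$. By (19),
$$\lambda\log\pi_s^\lambda(a)\ge(1-\lambda)\big((Q_s^\star\phi_s^\lambda)_a-V^\star(s)\big)-\frac{2\lambda\log n}{1-\gamma}.$$
Average over $a\sim\pi_s^\star$. The first term on the right becomes nonnegative, so
$$\sum_a\pi_s^\star(a)\log\pi^\lambda_s(a)\ge-\frac{2\log n}{1-\gamma}.$$
All summands are nonpositive and all weights are positive. Each $\pi_s^\lambda(a)$ is therefore bounded below independently of $\lambda$. The minimizer is treated in the same way.

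(b) If the equilibrium $p^\star$ is unique, then $p^\lambda\to p^\star$. Let $g^\star$ be the corresponding payoff vectors. Then $\lambda\log p_i^\lambda\to g_i^\star-\max g^\star_{[j]}$. Every matrix game has an optimal pair in which each action either has positive probability or is strictly worse than a best response (Goldman and Tucker, 1956). By uniqueness, $p^\star$ is such a pair in every state. This gives nondegeneracy.

(c) The value $\mathrm{val}(M)$ of a matrix game is Lipschitz in $M$, hence differentiable almost everywhere. If $x$ is optimal for $M$, then
$$\mathrm{val}(M+t\,a\mathbf 1^\top)\ge\mathrm{val}(M)+t\langle x,a\rangle$$
for every vector $a$ and every real $t$. At a point of differentiability this determines $x$, and the same holds for the other player. So the arrays $Q^\star$ with a nonunique saddle point in some state form a null set. The reward $r=Q^\star-\gamma\mathcal P\,\mathrm{val}(Q^\star)$ is a Lipschitz function of $Q^\star$, between spaces of equal dimension. The exceptional rewards therefore form a null set. ∎

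### B.4 Proof of Lemma 4

By (7), neither player can improve a stage objective by more than $\lambda\mathcal K$. Thus $\|T_\lambda V-V\|_\infty\le\lambda\mathcal K$. By contraction, $\|Q-Q^\lambda\|_\infty\le\gamma\lambda\mathcal K/(1-\gamma)$.

Let $\Phi(x,y)=x^\top Q_s^\lambda y+\lambda H(x)-\lambda H(y)$. Since $(\pi_s^\lambda,\phi_s^\lambda)$ is its saddle point,
$$\Phi(\pi_s^\lambda,\phi_s)-\Phi(\pi_s,\phi_s^\lambda)=\lambda\,\mathrm{KL}(\pi_s\|\pi_s^\lambda)+\lambda\,\mathrm{KL}(\phi_s\|\phi_s^\lambda).$$
With $Q$ in place of $Q^\lambda$, the left side would be at most $2\lambda\mathcal K$. It is therefore at most $2\lambda\mathcal K+2\|Q-Q^\lambda\|_\infty\le2\lambda\mathcal K/(1-\gamma)$. This proves the first bound.

Pinsker's inequality now gives $\|p_{[j]}-p_{[j]}^\lambda\|_1\le2\sqrt{\mathcal K/(1-\gamma)}$. Hence
$$\|g-g^\lambda\|_\infty\le\frac{\mathcal K}{1-\gamma}+\frac{2\ell\sqrt{\mathcal K}}{(1-\gamma)^{3/2}}\le\frac{C_1\sqrt{\mathcal K}}2 .$$
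The second bound follows because $|\log q_i-\log p_i^\lambda|\le2\|g-g^\lambda\|_\infty/\lambda$. ∎

### B.5 Proof of Lemma 5

For $i$ in block $j$, put $\tilde w_i=w_i-\langle p_{[j]},w_{[j]}\rangle$, and let $|w|_*^2=\sum_iD_ip_i\tilde w_i^2$. Differentiating the softmax gives $p_i'=p_i\tilde w_i$ and
$$-f_j''=\sum_{i\in j}p_i(\lambda-A_i)\tilde w_i^2 .$$
Considering the cases $A_i\le0$, $0<A_i\le\lambda/4$ and $0<F_i\le\kappa R$ in turn, we find that every action satisfies
$$D_ip_i(\lambda-A_i)\ge\tfrac\lambda2D_ip_i+|F_i|-2\kappa R .$$
Since $\|w\|\le2R$, we have $\sum_i\tilde w_i^2\le4n\|w\|^2\le16nR^2$. By Cauchy–Schwarz, $\sum_jD_j\|p_{[j]}'\|_1\le\sqrt{2/(1-\gamma)}\,|w|_*$. With $C_2=2C_0\sqrt{2/(1-\gamma)}$, inequality (2) becomes
$$\mathcal C(w)\ge\tfrac\lambda2|w|_*^2+\sum_i|F_i|\tilde w_i^2-32n\kappa R^3-C_2|w|_*R^2. \tag{20}$$

To bound the sum, let $d=2n|\mathcal S|$ and $a=\|F\|_\infty\ge R/(4\sqrt d)$, and require $\mu\le1/(16\sqrt d)$. The entries of $F$ sum to zero in each block. So some block contains two entries of opposite signs, one of magnitude $a$ and the other of magnitude at least $a/n$. The corresponding entries of $w$ differ by at least $a-2\mu R\ge a/2$. One of them therefore has $|\tilde w_i|\ge a/4$, and
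$$\sum_i|F_i|\tilde w_i^2\ge\frac{a^3}{16n}\ge\mu_0R^3,\qquad\mu_0=\frac1{1024\,n\,d^{3/2}} .$$
Set $\kappa=\mu_0/(128n)$ and $\epsilon_0=\mu_0/(4C_2^2)$. Since $C_2|w|_*R^2\le\frac\lambda4|w|_*^2+C_2^2R^4/\lambda$, (20) gives
$$\mathcal C(w)\ge\tfrac\lambda4|w|_*^2+\tfrac{\mu_0}2R^3 .$$

Finally, for every $\lambda'\in[0,1]$, the gradient formula reads $\langle w,F(z,\lambda')\rangle=\sum_iD_ip_i\tilde w_i(g_i-\lambda'\log p_i)$, with $g$ evaluated at $\lambda'$. Apply it at $\lambda'=0$ and $\lambda'=1$, and use $|g_i|\le\ell/(1-\gamma)$ and $p_i\log^2p_i\le1$. Cauchy–Schwarz gives
$$|\langle w,N\rangle|\le C_3|w|_*,\qquad C_3=2\sqrt{\frac2{1-\gamma}}\Big(\frac\ell{1-\gamma}+\sqrt n\Big).$$
Thus (4) holds with $\mu=\min\{\mu_0/2,\ 1/(4C_3^2)\}$, which also satisfies $\mu\le1/(16\sqrt d)$. ∎
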